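\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\tilde O}
\newcommand{\Dist}{\textsc{Dist}}
\newcommand{\Left}{\textsc{Left}}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}

\title{Almost Optimal Distance Oracles for Planar Graphs:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charalampopoulos, Gawrychowski, Mozes and Weimann proved that directed weighted planar graphs have exact distance oracles with space $n^{1+o(1)}$ and query time $n^{o(1)}$. We give a simpler proof of their main theorem, including the whole tradeoff, the construction time and path reporting. The oracle is an induction on two queries: how far is a target, and which of two targets is further left? Multiple and non-simple holes need no separate treatment. The Voronoi diagrams are built by summing signs along boundaries.
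\end{abstract}

\section{Introduction}

A \emph{distance oracle} is a data structure that stores a graph and reports the distance between any two given vertices. A table of all distances is fast but has quadratic size, and the graph itself is small but slow to search. The goal is to get close to the query time of the first with the space of the second.

\paragraph{Distance oracles for planar graphs.}
Fakcharoenphol and Rao~\cite{FR} obtained space $\Ot(n)$ and query time $\Ot(\sqrt n)$, where $\Ot$ suppresses polylogarithmic factors. Cabello's use of Voronoi diagrams~\cite{Cabello} led to logarithmic query time with space $O(n^{5/3})$~\cite{CDW} and then $O(n^{3/2})$~\cite{GMWW}. Charalampopoulos, Gawrychowski, Mozes and Weimann~\cite{CGMW} reached space $n^{1+o(1)}$ with query time $n^{o(1)}$.

Later work improves the bounds by adding to this framework. Long and Pettie~\cite{LP} reduce the query time to $\log^{2+o(1)}n$ using persistent structures for systems of chords; see also the joint journal version~\cite{JACM}. Mozes and Prigan~\cite{MP} reduce the construction time to $n^{1+o(1)}$ using coarse primal and dual trees. These papers first assume that each piece of the graph has a single simple hole, and lift the assumption by a separate argument.

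\paragraph{Our results and techniques.}
We reprove the main theorem of~\cite{CGMW}, stated below as Theorem~\ref{thm:main}. It gives the following $\langle$space, query time$\rangle$ pairs for every constant $\epsilon>0$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\langle \Ot(n^{1+\epsilon}),\,O(\log^{\lceil 1/\epsilon\rceil}n)\rangle$;
\item $\langle O(n\log^{2+1/\epsilon}n),\,\Ot(n^\epsilon)\rangle$;
\item $\langle n^{1+o(1)},\,n^{o(1)}\rangle$.
\end{enumerate}
The plan is that of~\cite{CGMW}: store Voronoi diagrams for the outsides of pieces, store coarse shortest path trees, recurse outwards, and build the diagrams by zooming in with FR-Dijkstra. We replace the three most laborious steps.

First, point location must decide whether one shortest path runs to the left of another. In~\cite{CGMW} this is recovered from lists of boundary vertices by a six-case analysis across several levels, with one more case for multiple holes. We make it a query of the recursion. One rule then answers it from the next level alone (Lemma~\ref{lem:left}).

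Second, we work with the surfaces obtained by cutting the graph open, and our targets are corners of triangles. Holes become simple cycles, every target lies in exactly one part, and near and far targets are treated by the same procedure. The general case is the only case.

Third, the construction must decide whether a piece contains a trichromatic triangle. In~\cite{CGMW} this is done by embedding a compressed shortest path tree with the right homology and making incisions along it. We count these triangles with a sum over the boundary of the piece (Lemma~\ref{lem:count}).

The results we import are standard and are also used in~\cite{CGMW}. The main ones are multiple-source shortest paths, recursive divisions and FR-Dijkstra. We import nothing about Voronoi diagrams.

\paragraph{Voronoi diagrams.}
Locating a vertex by left/right tests is due to Gawrychowski, Mozes, Weimann and Wulff-Nilsen~\cite{GMWW}. Our version tests diagonals of a polygon, chosen as in Chazelle's polygon cutting~\cite{Chazelle}. The boundary sum is a many-color form of the classical oriented Sperner lemma. Friedl, Ivanyos, Santha and Verhoeven~\cite{FISV} find a Sperner triangle by inspecting separators, and~\cite{JACM} applies Sperner's lemma after making the incisions. Lowest common ancestors in coarse trees already appear in the case analysis of~\cite{CGMW}.

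Section~\ref{sec:prelim} sets up the tools, Section~\ref{sec:oracle} describes the oracle, and Section~\ref{sec:constr} builds it.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a directed plane graph with $n$ vertices and no negative cycle. In $\Ot(n)$ time we make the lengths nonnegative by vertex potentials~\cite{MW}. After discarding loops and redundant parallel arcs and adding very long arcs, $G$ is a simple triangulation with both arcs on every edge. We call its faces \emph{triangles}. Degrees may be arbitrary.

\paragraph{Patches.}
To \emph{cut} $G$ along a set $C$ of edges, take the triangles and glue two of them along their common edge unless that edge is in $C$. The components of the resulting surface are \emph{patches}. There is one patch for each face of the subgraph $C$. A patch is a connected plane graph whose faces are triangles and \emph{holes}, with one hole for each component of $C$ bordering that face of $C$. A vertex of $C$ has a separate \emph{copy} for each fan of triangles between consecutive edges of $C$. Hence the holes of a patch are bounded by disjoint simple cycles. The vertices on these cycles are its \emph{boundary vertices}.

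A \emph{corner} is an incidence between a face and a vertex. A corner of a triangle keeps its identity under cutting. We write $d_H(s,x)$ for the distance in $H$ from $s$ to a vertex $x$, or to the vertex of a corner $x$. We assume that lengths are positive and that shortest paths are unique in every patch we use.\footnote{Following~\cite{EFL}, replace the length $\ell(e)$ by $(\ell(e),1,\zeta(e))$, compared lexicographically, where $\zeta$ is antisymmetric and sums to $1$ around every triangle but one. Then $\zeta$ has nonzero sum around any cycle with triangles of $G$ on both sides. Every component of our sets $C$ contains a cycle, so there is a triangle behind every hole. Thus every simple cycle of a patch qualifies, and two internally disjoint paths with the same ends never tie.}

\paragraph{Multiple-source shortest paths.}
Let $s$ be a boundary vertex of a patch $H$, and consider corners outside the hole containing $s$. The \emph{route} from $s$ to a corner $x$ is the shortest path to its vertex, followed by a short stub into $x$. The routes to two distinct corners $x,y$ share a prefix, separate at a vertex $b$, and never meet again. Scan clockwise around $b$, starting from the edge by which the routes enter $b$, or from the hole if $b=s$. We write $x\prec_s y$ if the scan meets the route to $x$ first. This is the preorder of the shortest path tree after a leaf is attached in every corner. We use two queries:
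\[
\Dist(H,s,x)\ \text{ returns } d_H(s,x),\qquad
\Left(H,s,x,y)\ \text{ tells whether } x\prec_s y .
\]

\begin{theorem}[MSSP~\cite{Klein,GMWW}]\label{thm:mssp}
For a patch $H$ with $O(1)$ holes, a structure of size $O(|H|\log|H|)$, built in $\Ot(|H|)$ time, answers $\Dist$ and $\Left$ in $O(\log |H|)$ time. It also returns the last edge of the shortest path from a boundary vertex to any other vertex in $O(\log\log n)$ time.
\end{theorem}

The last operation is a predecessor search among the $O(|H|)$ parent changes that occur as the source moves around a hole.

\paragraph{Separators and recursive decompositions.}
The next statement collects properties of the decomposition of Klein, Mozes and Sommer. We have dropped pieces without triangles and given each constant-size leaf its triangles as children.

\begin{theorem}[{\cite[Sections 2 and 3]{KMS}}]\label{thm:kms}
In $O(n)$ time one can compute a rooted tree of connected subgraphs of $G$, called \emph{pieces}, with the following properties. Each piece $P$ \emph{owns} a nonempty set of triangles among its faces. Its other faces are its \emph{holes}, and $\partial P$ is the set of edges on them.
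\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The root is $G$ and the leaves are the single triangles. The depth is $O(\log n)$, and the pieces at any one depth have total size $O(n)$.
\item A piece has $O(1)$ holes. A non-leaf piece has $O(1)$ children, which are subgraphs of it and partition its triangles. An edge of two pieces, neither an ancestor of the other, lies on holes of both.
\item The children $P'$ of $P$ satisfy $\sum|\partial P'|\le|\partial P|+O(\sqrt{|P|})$.
\item For every $r$ above a constant, some $O(n/r)$ pieces, each with $|P|=O(r)$ and $|\partial P|=O(\sqrt r)$, partition the triangles. For an increasing sequence of values of $r$, these \emph{$r$-divisions} can be chosen nested, and each is found in $O(n)$ time.
\end{enumerate}
\end{theorem}

\paragraph{Additively weighted Voronoi diagrams.}
Fix a patch $H$ and draw one hole $h$ as the outer face. The vertices of $h$ are the \emph{sites}, numbered $1,\dots,k$ clockwise. Each site $s$ has a weight $\omega(s)$. Say that $s$ \emph{beats} $t$ at $v$ if $\omega(s)+d_H(s,v)<\omega(t)+d_H(t,v)$, with ties settled by a fixed priority order on the sites. The \emph{color} $\chi(v)$ is the site that beats all others at $v$. We only use weights for which $\chi(s)=s$ for every site. The triangle inequality gives:
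\begin{quote}
$(\ast)$\quad If $s$ beats $t$ at a vertex of the shortest $t$-to-$v$ path, then $s$ beats $t$ at $v$.
\end{quote}
In particular, the whole shortest path from $\chi(v)$ to $v$ has color $\chi(v)$.

Triangulate the holes other than $h$ by diagonals that carry no arcs. In the next two lemmas the resulting \emph{dummy} triangles count as triangles. A triangle is \emph{trichromatic} if its vertices have three different colors.

\begin{lemma}\label{lem:count}
The number of trichromatic triangles in any set $Y$ of triangles of $H$ is
\begin{equation}\label{eq:count}
\sum_{vw}\sgn\bigl(\chi(w)-\chi(v)\bigr),
\end{equation}
summed over the directed edges $vw$ that have a triangle of $Y$ on the right and none on the left. There are $k-2$ trichromatic triangles in all, and their color triples form a triangulation of the convex polygon with vertices $1,\dots,k$.
\end{lemma}

\begin{proof}
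Edges between two triangles of $Y$ cancel, so it suffices to check the formula for one triangle. With at most two colors the sum is $0$. With three colors, $(\ast)$ gives three disjoint paths from the sites to the triangle. The colors therefore have the same clockwise order around the triangle as around $h$. There are two ascents and one descent, and the sum is $1$. Taking all triangles for $Y$ gives $(k-1)-1=k-2$.

Sides of the color triples do not cross in the polygon, since otherwise two disjoint paths would join interleaved sites. No triple occurs twice, since otherwise the two triangles, the face $h$ and the three color classes would give a planar $K_{3,3}$. Extend the sides to a triangulation of the polygon. It has $k-2$ triangles and contains our $k-2$ triples, so it consists of them.
\end{proof}

\paragraph{Point location in Voronoi diagrams.}
The triangulated polygon is all we need to store.

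\begin{lemma}\label{lem:locate}
Given the trichromatic triangles and their colors, we can build in $\Ot(k)$ time a structure of size $O(k)$ that finds the color of the vertex of a given corner $y$ using $O(\log k)$ steps and calls to $\Dist$ and $\Left$ on $H$.
\end{lemma}

\begin{proof}
For every diagonal $st$ of the polygon, store two corners $x_s,x_t$ of one trichromatic triangle, at vertices of colors $s$ and $t$. If the triangle is a dummy, store the corresponding corners of its hole. Let $v$ be the vertex of $y$ and let $s^*=\chi(v)$. To \emph{test} $st$, use two calls to $\Dist$ to name its ends so that $s$ beats $t$ at $v$, and then ask whether $y\prec_s x_s$. We claim that if $s^*\notin\{s,t\}$, the answer is yes exactly when $s^*$ lies on the clockwise arc from $s$ to $t$.

Let $\gamma$ be the simple curve that follows the route from $s$ to $x_s$, crosses the face to $x_t$, and follows the route from $t$ to $x_t$ backwards. Its vertices have colors $s$ and $t$, and the sites on its left are those on the clockwise arc from $s$ to $t$. The shortest $s^*$-to-$v$ path has color $s^*$ and so avoids $\gamma$. Hence $v$ is off $\gamma$ and on the same side as $s^*$. The route from $s$ to $y$ leaves the route to $x_s$ and never returns to it. It also avoids the route from $t$, since otherwise $t$ would beat $s$ at $v$ by $(\ast)$. So it ends on the side to which it leaves $\gamma$, and this is the left side exactly when $y\prec_s x_s$. The claim follows.

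A test thus selects one of the two subpolygons on $st$, and the selected one has $s^*$ as a vertex. The dual tree of a triangulated polygon has degree at most three, so some diagonal splits the triangles in constant proportions. Store a recursive choice of such diagonals. After $O(\log k)$ tests three sites remain, and three calls to $\Dist$ decide between them.
\end{proof}

\section{The oracle}\label{sec:oracle}

Fix $r_1<\dots<r_m=n$, where $r_1$ is a large enough constant. Let $\RR_1$ consist of the single triangles, and let $\RR_2,\dots,\RR_{m-1}$ be nested $r_i$-divisions. Cut $G$ along the edges of a piece $R\in\RR_i$. Each hole of $R$ becomes a patch, which has one hole because $R$ is connected. We call these patches the \emph{disks} of $R$ and say that they have \emph{level} $i$.

We support $\Dist$ and $\Left$ on every disk. This suffices, because the disk of a single triangle $f$ is $G$ itself with $f$ as its hole. To find $d_G(u,v)$, take a triangle $f$ at $u$ and query a corner at $v$ outside $f$.

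Let $R\in\RR_i$ with $i\le m-2$, and let $Q$ be its ancestor in $\RR_{i+1}$. Cutting also along $\partial Q$ breaks a disk $D$ of $R$ into \emph{parts}. A part is either one of the $O(1)$ disks of $Q$, or a \emph{ring part}, made of triangles owned by $Q$. Each part has $O(1)$ holes because $R\cup\partial Q$ has $O(1)$ components. Together the parts have $O(\sqrt{r_{i+1}})$ boundary vertices. The corresponding vertices of $D$ are its \emph{seam vertices}; they include the boundary vertices of $D$. Any other vertex of $D$ has a single copy, which is interior to its part.

\paragraph{The data structure.}
Ring parts and disks of level $m-1$ are \emph{base patches}. For them we store the MSSP structure, and search trees that map triangles to their places in the patches: one for each disk of level $m-1$, and one for all ring parts of any other disk.

For a disk $D$ of level $i\le m-2$ we store its parts and the clockwise order of the copies of each seam vertex. For each boundary vertex $u$ of $D$, with shortest path tree $T$ in $D$, we store the following.
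\begin{enumerate}
\item The weights $\omega(z)=d_D(u,z)$ of the seam vertices. Copies inherit these weights. Priority goes to the larger weight, and then follows a fixed numbering of the copies.
\item The structure of Lemma~\ref{lem:locate} for every hole of every part $H$. Each site has its own color, since $\omega(s)\le\omega(t)+d_H(t,s)$ for $t\ne s$, and equality forces $\omega(t)<\omega(s)$.
\item The \emph{coarse tree} on the seam vertices, in which the parent of $z\ne u$ is the nearest seam vertex $z'$ above $z$ in $T$. It is prepared for lowest common ancestor and level ancestor queries~\cite{BF1,BF2}. The $T$-path from $z'$ to $z$ has no seam vertex inside. It is therefore the shortest path in some part $H$ from a copy $s$ of $z'$ to a copy $t$ of $z$. With $z$ we store the \emph{link} $(H,s,t)$ and the last edge of this path.
\end{enumerate}

\paragraph{Space.}
There are $O(n/r_i)$ pieces in $\RR_i$. The base patches of each have total size $O(r_{i+1})$, and so take $O(r_{i+1}\log r_{i+1})$ space. There are $O(n/\sqrt{r_i})$ pairs $(D,u)$ at level $i$, each taking $O(\sqrt{r_{i+1}})$ space. The total is $O\bigl(n\sum_i \frac{r_{i+1}}{r_i}\log r_{i+1}\bigr)$.

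\paragraph{Query.}
Base patches answer queries directly. Let $D$ be any other disk, let $u$ and $T$ be as above, and let $x$ be a corner of a triangle of $D$. The procedure $\Dist(D,u,x)$ has three steps.
\begin{enumerate}[itemsep=0pt]
\item Find the part $H$ containing $x$. To do so, look up the triangle among the ring parts. If it is absent, test the $O(1)$ other parts for membership in the same way, recursively.
\item Apply Lemma~\ref{lem:locate} to each hole of $H$. Among the $O(1)$ sites returned, let $s$ be the one that beats the others at the vertex of $x$. Call $s$ the \emph{entry} of $x$.
\item Return $\omega(s)+\Dist(H,s,x)$.
\end{enumerate}

\begin{lemma}\label{lem:dist}
The entry $s$ is a copy of the last seam vertex $z$ on the route from $u$ to $x$ in $D$, and the rest of this route is the route from $s$ to $x$ in $H$. In particular, $\Dist$ is correct.
\end{lemma}

\begin{proof}
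After $z$ the route meets no seam vertex, so it lies in $H$ and starts at a well-defined copy $s_0$ of $z$. Thus $\omega(s_0)+d_H(s_0,x)=d_D(u,x)$. For any boundary vertex $t$ of $H$, the sum $\omega(t)+d_H(t,x)$ is the length of a walk in $D$ from $u$ to the vertex of $x$. If it equals $d_D(u,x)$, that walk is the $T$-path. Then either $t=s_0$, or $t$ is a copy of an earlier vertex of the path and has smaller weight. So $s_0$ beats every other boundary vertex of $H$, and $s=s_0$.
\end{proof}

\paragraph{Left/right relationships.}
A \emph{branch} at a seam vertex $z$ is a pair $(s,x)$, where $s$ is a copy of $z$ in a part $H$ and $x$ is a corner of a triangle of $H$. It stands for the route from $s$ to $x$ in $H$. If $z$ is on the hole of $D$, a stub into that hole is one more branch. We order the branches at $z$ cyclically: go clockwise through the copies of $z$ and the hole, if present, and use $\prec_s$ within a copy $s$. The cyclic order of three branches is found with at most three calls to $\Left$ on parts.

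For $x_1\neq x_2$, the procedure $\Left(D,u,x_1,x_2)$ is as follows.
\begin{enumerate}[itemsep=0pt]
\item Find the entries $s_1,s_2$ of $x_1,x_2$. Let $z_1,z_2$ be their seam vertices, and let $z$ be the lowest common ancestor of $z_1,z_2$ in the coarse tree.
\item For $j=1,2$, set $\beta_j=(s_j,x_j)$ if $z_j=z$. Otherwise take the link $(H,s,t)$ of the child of $z$ on the way to $z_j$, and set $\beta_j=(s,y)$ for any corner $y$ of a triangle at $t$.
\item Let $\beta_0$ be the stub into the corner of $D$ at $z$ that follows the parent edge of $z$ clockwise. For $z=u$, let it be the stub into the hole. Answer yes if $\beta_1$ precedes $\beta_2$ when the cyclic order is read with $\beta_0$ first.
\end{enumerate}

\begin{lemma}\label{lem:left}
$\Left$ is correct.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dist}, the route to $x_j$ follows $T$ to $z$, and then follows $\beta_j$ up to its next seam vertex, or to its end if there is none. The two routes share no seam vertex after $z$, by the choice of $z$. So they separate at the same vertex $b$, and in the same directions, as $\beta_1$ and $\beta_2$.

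If $b=z$, the answer depends on the clockwise order of the first edges or stubs of $\beta_1,\beta_2$, counted from the parent edge of $z$ (from the hole if $z=u$). This is their order when read from $\beta_0$.

If $b\ne z$, the two branches start with the same edge. Its head is not a seam vertex, so this edge was not cut, and the branches start at the same copy $s$ in the same part $H$. The branches starting with this edge form an interval of $\prec_s$ that does not contain $\beta_0$. Hence step~3 compares $\beta_1$ and $\beta_2$ by $\prec_s$. This agrees with $\prec_u$, because $b$ is not a seam vertex and so has the same rotation in $H$ as in $D$.
\end{proof}

\paragraph{Query time.}
Let $\tau_i\ge\log n$ bound the time of $\Dist$, $\Left$ and the membership test on disks of level $i$. We may take $\tau_{m-1}=O(\log n)$. For smaller $i$, each operation takes $O(\log n)$ steps of its own and makes $O(\log n)$ calls on base patches or disks of level $i+1$. So $\tau_i\le c\log n\cdot\tau_{i+1}$ for a constant $c$, and $\tau_1=O(c^m\log^{m-1}n)$.

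\paragraph{Retrieving the shortest path.}
By Lemma~\ref{lem:dist}, the path found by $\Dist(D,u,x)$ consists of the links on the coarse path from $u$ to $z$, followed by the path found by $\Dist(H,s,x)$. We report the latter first, and then expand the links from last to first. Paths in base patches are reported backwards by Theorem~\ref{thm:mssp}.

If $H$ is not a base patch, a link $(H,s,t)$ expands into the links on the path to $t$ in the coarse tree stored for $(H,s)$. When there is just one such link, we store a shortcut to its expansion; these shortcuts are computed from the highest level down. Every expansion then either has at least two links or reports at least one edge. The total cost is $O(\log\log n)$ per edge.

\medskip
Together with the construction in Section~\ref{sec:constr}, this proves the main theorem of~\cite{CGMW}.

\begin{theorem}\label{thm:main}
Let $G$ be a directed weighted planar graph with $n$ vertices and no negative cycle. Let $r_1<\dots<r_m=n$, where $m\ge3$ and $r_1$ is a large enough constant. Then $G$ has an exact distance oracle with
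\[
\text{size }\ O\Bigl(n\sum_i\frac{r_{i+1}}{r_i}\log r_{i+1}\Bigr),\quad
\text{query time }\ O(c^m\log^{m-1}n),\quad
\text{construction time }\ \Ot\Bigl(n\sum_i\frac{r_{i+1}}{\sqrt{r_i}}\Bigr),
\]
where $c$ is an absolute constant. It lists a shortest path backwards in $O(\log\log n)$ additional time per edge.
\end{theorem}

\begin{corollary}
The tradeoffs (i)--(iii) of the introduction hold.
\end{corollary}

\begin{proof}
Take ratios $r_{i+1}/r_i\le\rho$ and $m-1=\lceil\log n/\log\rho\rceil$. The size is $O(nm\rho\log n)$ and the query time is $O((c\log n)^{m-1})$. For (i), assume $\epsilon\le1/2$ and take $\rho=n^\epsilon$; larger $\epsilon$ is covered by the same structure with $m=2$ or $m=3$. For (iii), take $\rho=2^{\sqrt{\log n}}$. For (ii), take $\rho=\log^{1/\epsilon}n\cdot\log\log n$. Then $m=O(\log n/\log\log n)$, and $c\log n\le\rho^\epsilon$ for large $n$.
\end{proof}

\section{Construction time}\label{sec:constr}

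We may assume $m\le\log n$, since otherwise running Dijkstra's algorithm at query time meets all the bounds. The base patches are built explicitly in $\Ot(n\sum_i r_{i+1}/r_i)$ time. It remains to compute the coarse trees and the trichromatic triangles.

\paragraph{Dense distance graphs and FR-Dijkstra.}
The \emph{tiles} of a piece $P$ are the patches into which its triangles fall when we cut along $\partial P$. Each tile has $O(1)$ holes. We run Dijkstra's algorithm from every boundary vertex $s$ of every tile. For each other boundary vertex $t$ of the tile, we record the distance, the last edge of the shortest path, and its last boundary vertex before $t$. Theorem~\ref{thm:kms}(a,c) gives $|\partial P|=\Ot(\sqrt n)$, so this takes $\sum_P\Ot(|\partial P|\,|P|)=\Ot(n^{3/2})$ time. The \emph{dense distance graph} of a tile is the complete digraph on its boundary vertices, weighted by these distances.

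\begin{theorem}[FR-Dijkstra~\cite{FR,MW,KMNS}]\label{thm:fr}
Dense distance graphs of plane graphs whose boundary vertices lie on $O(1)$ faces can be preprocessed in time nearly linear in their size. Afterwards, consider any union of them with some vertices identified, having $b$ vertices counted with multiplicity. Dijkstra's algorithm can be run on this union, from arbitrary initial labels, in $\Ot(b)$ time.
\end{theorem}

\paragraph{The construction.}
Fix $R$, $Q$, $D$ and $u$ as in Section~\ref{sec:oracle}. The \emph{frontier} consists of the siblings of $R$ and of its ancestors. Its tiles partition the triangles not owned by $R$, and have $\Ot(\sqrt n)$ boundary vertices in total. By Theorem~\ref{thm:kms}(b), no edge interior to one of these tiles is in $R\cup\partial Q$. Gluing the tiles along edges outside $R$ therefore gives the disks of $R$, and gluing along edges outside $R\cup\partial Q$ gives their parts. This identifies the parts, the seam vertices and their copies in $\Ot(\sqrt n)$ time. From now on we ignore tiles outside $D$.

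Run FR-Dijkstra from $u$ on the frontier tiles, glued as in $D$. This gives the weights $\omega$. For each boundary vertex of a tile, other than $u$, it also gives a dense arc that represents a suffix of its $T$-path. The record for this arc gives the last edge of the path and the nearest ancestor in $T$ that is a boundary vertex of a tile. One traversal of the resulting tree yields the coarse tree and its links. The time is $\Ot(\sqrt n)$.

\begin{lemma}\label{lem:search}
Choose one hole in each part of $D$, with $k$ sites in total. The trichromatic triangles of all these diagrams, and their colors, can be found in $\Ot(\sqrt{nk})$ time.
\end{lemma}

\begin{proof}
Run FR-Dijkstra on the frontier tiles, glued as in the parts, starting with label $\omega(s)$ at each site $s$. Labels carry their site as a tie-breaker. This gives the label, and so the color, of every boundary vertex of these tiles. Dummy triangles can now be checked directly.

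Process each frontier piece $P$ as follows. Evaluate~\eqref{eq:count} on the boundaries of its tiles, and stop if the total is zero. Otherwise, if $P$ is a single triangle, report it. If it is not, \emph{open} $P$: run FR-Dijkstra on the tiles of its children, glued as in the tiles of $P$, starting from the known boundary labels. Then process the children recursively. The new labels are correct, because a shortest path from a site to a vertex of a tile ends with a subpath inside the tile that starts on its boundary. By Lemma~\ref{lem:count}, all trichromatic triangles are found.

Up to polylogarithmic factors, the time is the sum of $|\partial P|$ over the processed pieces. Regard the proper ancestors of $R$ as opened too, so that every processed piece is a child of an opened piece. Every other opened piece contains a trichromatic triangle, so at most $k+1$ pieces are opened at each depth. By Theorem~\ref{thm:kms}(a) and Cauchy--Schwarz,
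\[
\sum_{P\text{ opened}}\sqrt{|P|}=O(\sqrt{nk}\,\log n).
\]
By Theorem~\ref{thm:kms}(c), the total boundary size of the processed pieces at any one depth is at most a constant times this sum. There are $O(\log n)$ depths.
\end{proof}

A constant number of such searches covers all holes of all parts, with $k=O(\sqrt{r_{i+1}})$. There are $O(n/\sqrt{r_i})$ pairs $(D,u)$ at level $i$, so the whole construction takes time
\begin{equation}\label{eq:time}
\Ot\Bigl(n^{3/2}+n\sum_i\frac{r_{i+1}}{r_i}+n^{3/2}\sum_i\frac{r_{i+1}^{1/4}}{r_i^{1/2}}\Bigr).
\end{equation}

\paragraph{Unequal ratios.}
When the ratios $\rho_i=r_{i+1}/r_i$ are equal, \eqref{eq:time} is within the bound of Theorem~\ref{thm:main}. It can exceed that bound when a very large ratio occurs at a low level.\footnote{The same term arises in the first arXiv version of~\cite{CGMW}, where it is evaluated with $r_i^{1/4}$ in place of $r_{i+1}^{1/4}$. Lemma~\ref{lem:permute} is needed only to cover arbitrary sequences.} We avoid this by reordering the ratios. Let $B=\max_i r_{i+1}/\sqrt{nr_i}$. Then $B\ge1$, as the term $i=m-1$ shows, and $n^{3/2}B\le n\sum_i r_{i+1}/\sqrt{r_i}$.

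\begin{lemma}\label{lem:permute}
The ratios can be permuted to give a sequence $r_1=r'_1<\dots<r'_m=n$ in which every step, say $r'_{i+1}=\rho_jr'_i$, satisfies $\rho_j\le B^2r'_i$ and $r'_{i+1}\le r_{j+1}^3$.
\end{lemma}

\begin{proof}
We take ratios from the two ends of the list. When $\rho_a,\dots,\rho_b$ remain, the current value is $p=r_a\lambda$, where $\lambda=n/r_{b+1}$. Take $\rho_a$ if $\rho_a\le B^2p$, and take $\rho_b$ otherwise. The first inequality holds in both cases, because $r_{b+1}^2\le B^2nr_b$ gives $\rho_b\le B^2\lambda\le B^2p$.

For the second, we maintain $\lambda\le r_{a+1}^2$, which is true initially. If we take $\rho_a$, then $\lambda$ is unchanged and the new value is $r_{a+1}\lambda\le r_{a+1}^3$. If we take $\rho_b$, then both $p$ and $\rho_b$ are at most $B^2p<\rho_a\le r_{a+1}$. The new value, and hence also the new $\lambda$, is then at most $r_{a+1}^2\le r_{b+1}^3$.
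\end{proof}

Build the oracle for the sequence $r'$. The number of levels is unchanged, so the query bound is unchanged. The space bound grows by a factor of at most three. Since $r'_{i+1}\le B^2(r'_i)^2$, each term of the last sum in~\eqref{eq:time} is at most $\sqrt B$. The construction time is therefore
\[
\Ot\Bigl(n\sum_i\rho_i+n^{3/2}\sqrt B\Bigr)=\Ot\Bigl(n\sum_i\frac{r_{i+1}}{\sqrt{r_i}}\Bigr),
\]
which completes the proof of Theorem~\ref{thm:main}. \qed

\section{Final remarks}
Our proof does not reach the faster queries of~\cite{LP,JACM} or the almost linear construction of~\cite{MP}. It would be interesting to know whether either can be obtained by adding further queries to $\Dist$ and $\Left$ while keeping an induction that looks at only one level at a time.

\end{document}
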